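# A short proof of well-posedness for logarithmically regularized generalized SQG equations in the borderline Sobolev space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jolly, Kumar and Martinez proved that the logarithmically regularized generalized SQG equation is locally well-posed in $H^{\beta+1}(\mathbb R^2)$ for $1<\beta<2$. We give a short, self-contained proof. After the three interacting frequencies are ordered by size, the estimates reduce to the mean value theorem and the Cauchy–Schwarz inequality. A single inequality for Galerkin approximations then gives existence, continuity in time and continuous dependence. The proof covers all $0<\beta<2$ at once and assumes less about the regularizing multiplier.

## 1. Introduction

Consider the following equation for a real scalar $\theta$ on $\mathbb R^2$:
$$
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=-\nabla^\perp\Lambda^{\beta-2}p(\Lambda)\theta,\qquad \theta(0)=\theta_0. \tag{1}
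$$
Here $\Lambda=(-\Delta)^{1/2}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Throughout, $0<\beta<2$, $s=\beta+1$, and $p\in C^1((0,\infty);\mathbb R)$ satisfies
$$
\sup_{r>0}\big(|p(r)|+r|p'(r)|\big)<\infty,\qquad \int_1^\infty p(r)^2\,\frac{dr}{r}<\infty. \tag{2}
$$
The main example is $p(r)=\log(e+r^2)^{-\mu}$ with $\mu>1/2$.

We use the unitary Fourier transform $\hat f(\xi)=\frac1{2\pi}\int e^{-ix\cdot\xi}f(x)\,dx$ and the Sobolev norms $\|f\|_\sigma=\|(1+|\xi|)^\sigma\hat f\|_{L^2}$. A *solution on $[0,T]$* is a function $\theta\in C([0,T];H^s)$ that satisfies (1) in the sense of distributions.

**Theorem.** *There is a constant $K=K(\beta,p)>0$ such that the following hold for every $R>0$, with $T=1/(2KR)$.*

*(a) Every $\theta_0\in H^s$ with $\|\theta_0\|_s\le R$ has a solution on $[0,T]$, with $\|\theta(t)\|_s\le 2R$.*

*(b) Two solutions with the same initial datum agree on their common interval of existence.*

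*(c) The map $\theta_0\mapsto\theta$ is continuous from the ball $\{\|\theta_0\|_s\le R\}\subset H^s$ to $C([0,T];H^s)$.*

### Previous results

For $p\equiv1$ and $1<\beta<2$, local existence and uniqueness were proved in $H^4$ by Chae, Constantin, Córdoba, Gancedo and Wu [2]. Hu, Kukavica and Ziane [7] lowered the regularity to $H^{\beta+1+\varepsilon}$. In the borderline space $H^{\beta+1}$, Chae and Wu [4] proved existence and uniqueness for the logarithmically regularized equation with $\beta\le1$. Kwon [12] showed that the condition $\mu>1/2$ is sharp at the Euler endpoint $\beta=0$.

For $1<\beta<2$, well-posedness in $H^{\beta+1}$ is the main theorem of Jolly, Kumar and Martinez [8, Theorem 1.1]. They assume that $p$ is positive, smooth and bounded, that $r|p'|\le C\sqrt p$, and that $\int_1^\infty p^2\,dr/r<\infty$. These assumptions imply (2), so the theorem above contains theirs. (Changing the normalization of the Fourier transform only rescales $p$, which preserves (2).)

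The proof in [8] has the following parts:

- a Littlewood–Paley decomposition and three commutator lemmas;
- an auxiliary linear conservation law with modified flux, estimated separately in two ranges of Sobolev exponents;
- artificial viscosity and Aubin–Lions compactness, for existence;
- a stability lemma for the linear problem and Kato's splitting of $\nabla\theta$, for continuous dependence.

The later generalization by Kumar and Martinez [11] follows the same plan, and I know of no other proof in this range. The abstract theorem of Alazard, Burq, Ifrim, Tataru and Zuily [1] offers an alternative to Kato's splitting, but it takes the tame and difference estimates for the equation as input.

### What is new

The contribution is the proof, which needs none of the parts listed above and no abstract continuity theorem. It uses only elementary Fourier analysis, Picard's theorem for ODEs and Grönwall's inequality. It rests on two observations.

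1. Once the frequencies are ordered, all three interaction coefficients are controlled by one explicit kernel. This gives both the energy estimate and the difference estimate, with no further frequency decomposition.
2. The energy estimate holds uniformly for the weights $(1+|\xi|)^{2s+1}/(N+|\xi|)$, $N\ge1$. The choice $N=1$ gives the $H^s$ bound. Letting $N\to\infty$ gives uniformly small high-frequency tails.

As by-products, $p$ may vanish or change sign, and the ranges $0<\beta\le1$ and $1<\beta<2$ are treated together.

Several underlying ideas are known. Triad coefficients that sum to zero are classical in two-dimensional turbulence [10]. Symmetrizing the multiplier in a weighted energy is standard in the $I$-method [6], and pairwise Fourier symmetrizations are used for a related SQG model in [3]. The cancellation behind (13) below is the one expressed as a commutator in [2]. Controlling tails by frequency weights follows Tao [13] and Koch–Tzvetkov [9]; see also [5, §10]. No result from these papers is used in the proof.

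## 2. The nonlinearity

Functions of $x$ are real-valued, and $\langle f,g\rangle=\int fg\,dx$. Constants $C$ depend only on $\beta$ and $p$. Put
$$
a(r)=r^{\beta-2}p(r),\qquad B(f,g)=\nabla^\perp a(\Lambda)f\cdot\nabla g .
$$
Equation (1) reads $\partial_t\theta=B(\theta,\theta)$, and (2) gives
$$
|a(r)|+r|a'(r)|\le Cr^{\beta-2}. \tag{3}
$$

Since $\beta>0$, the function $|\xi|^{\beta-1}(1+|\xi|)^{-s}$ lies in $L^2(\mathbb R^2)$. Hence
$$
\int|\xi|^{\beta-1}|\hat f|\,d\xi\le C\|f\|_s. \tag{4}
$$
The divergence-free field $\nabla^\perp a(\Lambda)f$ is therefore bounded by $C\|f\|_s$. For $f,g,h\in H^s$ it follows that
$$
\|B(f,g)\|_0\le C\|f\|_s\|g\|_s,\qquad \langle B(f,g),h\rangle=-\langle B(f,h),g\rangle . \tag{5}
$$
For the identity, integrate by parts when $g,h\in C_c^\infty$ and use density. By (5), every solution belongs to $C^1([0,T];L^2)$.

### Ordering the frequencies

Let
$$
\Gamma=\{(\xi_1,\xi_2,\xi_3)\in(\mathbb R^2)^3:\ \xi_1+\xi_2+\xi_3=0\}.
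$$
We give $\Gamma$ the measure $d\xi_1d\xi_2$, which is invariant under permutations of the three frequencies. Write
$$
r_j=|\xi_j|,\qquad a_j=a(r_j),\qquad f_j=\hat f(\xi_j),\qquad h_j=\hat h(\xi_j),\qquad \omega=-\tfrac1{2\pi}\,\xi_1^\perp\cdot\xi_2 .
$$
On $\Gamma$ we have $\xi_1^\perp\cdot\xi_2=\xi_2^\perp\cdot\xi_3=\xi_3^\perp\cdot\xi_1$. Thus $\omega$ changes sign when any two frequencies are exchanged.

For $f,h\in H^s$, Plancherel's theorem gives
$$
\langle B(f,f),h\rangle=\int_\Gamma \omega\,a_1\,f_1f_2h_3 .
$$
This integral converges absolutely, by $|\omega|\le r_1r_2$, (3), (4) and Young's convolution inequality.

Up to a null set, $\Gamma$ is the disjoint union of the six permuted copies of
$$
\Gamma_+=\{0<r_1<r_2<r_3\}.
$$
Adding their contributions gives
$$
\langle B(f,f),h\rangle=\int_{\Gamma_+}\big(c_1\,h_1f_2f_3+c_2\,f_1h_2f_3+c_3\,f_1f_2h_3\big), \tag{6}
$$
where
$$
c_1=\omega(a_2-a_3),\qquad c_2=\omega(a_3-a_1),\qquad c_3=\omega(a_1-a_2).
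$$
Note that $c_1+c_2+c_3=0$.

On $\Gamma_+$ define
$$
m=r_1\big(|a_1|+r_2^{\beta-2}\big),\qquad k=m\,(1+r_1)^{-\beta}.
$$
Since $r_1$ is the smallest of the three lengths and $s=\beta+1$,
$$
m\,r_j\le k\,(1+r_j)^s\qquad(j=1,2,3). \tag{7}
$$

**Lemma.** *On $\Gamma_+$,*
$$
|c_1|\le Cm\,r_1,\qquad |c_2|+|c_3|\le Cm\,r_2. \tag{8}
$$
*Moreover, for all nonnegative $F,G,H\in L^2(\mathbb R^2)$,*
$$
\int_{\Gamma_+}k\,F(\xi_1)G(\xi_2)H(\xi_3)\le C\|F\|_{L^2}\|G\|_{L^2}\|H\|_{L^2}. \tag{9}
$$

*Proof.* The triangle inequality gives $r_3-r_2\le r_1$. By (3), $\beta<2$ and the mean value theorem,
$$
|a_2-a_3|\le Cr_1r_2^{\beta-3},\qquad |a_2|+|a_3|\le Cr_2^{\beta-2}.
$$
Together with $|\omega|\le r_1r_2$, this proves (8).

For fixed $\xi_2\neq0$, polar coordinates give
$$
\int_{r_1<r_2}\frac{m^2\,d\xi_1}{(1+r_1)^{2\beta}}
\le 4\pi\int_0^\infty\Big(\frac r{1+r}\Big)^{2\beta}p(r)^2\,\frac{dr}r
+4\pi\, r_2^{2\beta-4}\int_0^{r_2}r^{3-2\beta}\,dr\le C .
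$$
Indeed, the first term is finite by (2) and $\beta>0$, and the second equals $2\pi/(2-\beta)$. By Cauchy–Schwarz, the square of the left side of (9) is at most
$$
\int_{\Gamma_+}k^2G(\xi_2)^2\ \cdot\int_{\Gamma}F(\xi_1)^2H(\xi_3)^2\ \le\ C\|G\|_{L^2}^2\cdot\|F\|_{L^2}^2\|H\|_{L^2}^2 .
$$
In the second integral we used $(\xi_1,\xi_3)$ as coordinates on $\Gamma$. $\square$

### The weights

For $N\ge1$ set
$$
W_N(r)=(1+r)^{2s}\,\frac{1+r}{N+r},\qquad [f]_N^2=\int W_N(|\xi|)\,|\hat f(\xi)|^2\,d\xi .
$$
The fraction $(1+r)/(N+r)$ is at most $1$ and tends to $0$ as $N\to\infty$. So, using dominated convergence, every $f\in H^s$ satisfies
$$
[f]_N\le[f]_1=\|f\|_s,\qquad \lim_{N\to\infty}[f]_N=0. \tag{10}
$$
The fraction is at least $1/2$ for $r\ge N$. Splitting at $|\xi|=N$ gives
$$
\|f\|_s\le(2N)^s\|f\|_0+\sqrt2\,[f]_N. \tag{11}
$$

Since $1<s<3$,
$$
\frac{rW_N'(r)}{W_N(r)}=\frac{(2s+1)r}{1+r}-\frac r{N+r}\in[0,7].
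$$
Write $w_j=W_N(r_j)$. On $\Gamma_+$ it follows that $w_3/w_2\le(r_3/r_2)^7\le(1+r_1/r_2)^7$, and hence
$$
w_1\le w_2\le w_3,\qquad w_3-w_2\le 2^7\,\frac{r_1}{r_2}\,w_2. \tag{12}
$$

### The two estimates

**Proposition.** *There is $K=K(\beta,p)>0$ such that, for $f,h\in H^s$,*
$$
|\langle B(f,f),h\rangle|\le K\|h\|_s\|f\|_0^2 . \tag{13}
$$
*If in addition $\hat f$ has compact support, then for every $N\ge1$,*
$$
|\langle B(f,f),W_N(\Lambda)f\rangle|\le K\|f\|_s[f]_N^2 . \tag{14}
$$

*Proof.* By (8) and (7), $|c_j|\le Cm\,r_j\le Ck(1+r_j)^s$ for $j=1,2,3$. In (6), the coefficient $c_j$ multiplies $h_j$. Applying (9) to each of the three terms gives (13).

Now take $h=W_N(\Lambda)f$. The integrand in (6) becomes $(c_1w_1+c_2w_2+c_3w_3)f_1f_2f_3$. Using first $c_1+c_2+c_3=0$, then (8) and (12), and finally (7), we get
$$
\begin{aligned}
|c_1w_1+c_2w_2+c_3w_3|&=|c_1(w_1-w_2)+c_3(w_3-w_2)|\\
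&\le Cm\,r_1w_2\\
&\le Ck\,(1+r_1)^s\sqrt{w_2}\sqrt{w_3}.
\end{aligned}
$$
Apply (9) with $F=(1+|\xi|)^s|\hat f|$ and $G=H=W_N(|\xi|)^{1/2}|\hat f|$ to obtain (14). $\square$

## 3. Proof of the theorem

Take $K$ from the Proposition, fix $R>0$, and let $T=1/(2KR)$.

**Step 1: uniqueness.** Let $f,g\in H^s$ and $d=f-g$. Then
$$
B(f,f)-B(g,g)=B(f,d)+B(d,g).
$$
By (5), $\langle B(f,d),d\rangle=0$ and $\langle B(d,g),d\rangle=-\langle B(d,d),g\rangle$. Thus (13) gives
$$
|\langle B(f,f)-B(g,g),\,f-g\rangle|\le K\|g\|_s\|f-g\|_0^2 . \tag{15}
$$
Any two solutions $\theta,\phi$ therefore satisfy
$$
\frac d{dt}\|\theta-\phi\|_0^2\le2K\|\phi\|_s\|\theta-\phi\|_0^2 .
$$
Grönwall's inequality proves (b).

**Step 2: Galerkin approximations.** For $n\ge1$, let $P_n$ be the orthogonal projection of $L^2$ onto the frequencies $|\xi|\le n$. Given $\|\theta_0\|_s\le R$, consider
$$
\partial_t\theta^n=P_nB(\theta^n,\theta^n),\qquad\theta^n(0)=P_n\theta_0 .
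$$
All Sobolev norms are equivalent on the Hilbert space $P_nL^2$, so $P_nB$ is a bounded bilinear map there by (5). Picard's theorem gives a $C^1$ solution in $P_nL^2$, which continues as long as its norm stays bounded.

Since $W_N(\Lambda)\theta^n\in P_nL^2$, estimate (14) gives
$$
\frac d{dt}[\theta^n]_N^2=2\langle B(\theta^n,\theta^n),W_N(\Lambda)\theta^n\rangle\le2K\|\theta^n\|_s[\theta^n]_N^2 .
$$
For $N=1$ this yields $\|\theta^n(t)\|_s\le R/(1-KRt)\le 2R$ for $t\le T$, so $\theta^n$ exists on all of $[0,T]$. For general $N$ we then apply Grönwall's inequality, with $4KRT=2$. Altogether,
$$
\|\theta^n(t)\|_s\le2R,\qquad[\theta^n(t)]_N\le e\,[\theta_0]_N\qquad(0\le t\le T,\ N\ge1). \tag{16}
$$

**Step 3: comparing two approximations.** Let $\phi_0$ be a second datum with $\|\phi_0\|_s\le R$. Let $\phi^\ell$ be its approximation of order $\ell\ge n$, and put $d=\theta^n-\phi^\ell$. Then
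$$
\partial_td=B(\theta^n,\theta^n)-B(\phi^\ell,\phi^\ell)+E,
$$
where
$$
E=(P_n-I)B(\theta^n,\theta^n)-(P_\ell-I)B(\phi^\ell,\phi^\ell).
$$
By (5) and (16), $\|E\|_0\le CR^2$. Since $\hat E$ vanishes for $|\xi|\le n$,
$$
|\langle E,d\rangle|\le n^{-s}\|E\|_0\|d\|_s\le CR^3n^{-s}.
$$
Together with (15), this gives
$$
\frac d{dt}\|d\|_0^2\le4KR\|d\|_0^2+CR^3n^{-s}.
$$
Also $\|d(0)\|_0\le\|\theta_0-\phi_0\|_0+Rn^{-s}$. By Grönwall's inequality,
$$
\|d(t)\|_0\le C\big(\|\theta_0-\phi_0\|_0+Rn^{-s/2}\big)\qquad(0\le t\le T).
$$
Insert this into (11), and bound $[d]_N\le[\theta^n]_N+[\phi^\ell]_N$ by (16). For all $\ell\ge n\ge1$ and $N\ge1$ we obtain
$$
\sup_{[0,T]}\|\theta^n-\phi^\ell\|_s\le CN^s\big(\|\theta_0-\phi_0\|_0+Rn^{-s/2}\big)+C\big([\theta_0]_N+[\phi_0]_N\big). \tag{17}
$$

**Step 4: existence.** Take $\phi_0=\theta_0$ in (17). By (10), the right side can be made arbitrarily small by choosing first $N$ and then $n$ large. Hence $(\theta^n)$ is Cauchy in $C([0,T];H^s)$. Its limit $\theta$ lies in that space and satisfies $\|\theta(t)\|_s\le2R$.

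By (5) and the strong convergence $P_n\to I$, we may pass to the limit in $L^2$ in
$$
\theta^n(t)=P_n\Big(\theta_0+\int_0^tB(\theta^n,\theta^n)\,d\tau\Big).
$$
Thus $\theta(t)=\theta_0+\int_0^tB(\theta,\theta)\,d\tau$, which proves (a).

**Step 5: continuous dependence.** Let $\ell=n\to\infty$ in (17), and use $[\phi_0]_N\le[\theta_0]_N+\|\theta_0-\phi_0\|_s$. The solutions $\theta,\phi$ with data $\theta_0,\phi_0$ then satisfy
$$
\sup_{[0,T]}\|\theta-\phi\|_s\le C\big(N^s\|\theta_0-\phi_0\|_s+[\theta_0]_N\big)\qquad\text{for every }N\ge1.
$$
Let $\phi_0\to\theta_0$ in $H^s$, and then let $N\to\infty$ using (10). This proves (c). $\blacksquare$

**Remark.** Continuous dependence extends to every compact interval $[0,T_*]$ on which a solution $\theta$ exists. Choose $R>\max_{[0,T_*]}\|\theta\|_s$ and apply the theorem on finitely many consecutive intervals of length at most $1/(2KR)$. All data $\phi_0$ close enough to $\theta_0$ then have solutions on $[0,T_*]$, and these converge to $\theta$ in $C([0,T_*];H^s)$ as $\phi_0\to\theta_0$.

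## References

[1] T. Alazard, N. Burq, M. Ifrim, D. Tataru, C. Zuily, *Nonlinear interpolation and the flow map for quasilinear equations*, arXiv:2410.06909.

[2] D. Chae, P. Constantin, D. Córdoba, F. Gancedo, J. Wu, *Generalized surface quasi-geostrophic equations with singular velocities*, Comm. Pure Appl. Math. 65 (2012).

[3] D. Chae, I.-J. Jeong, J. Na, S.-J. Oh, *Well-posedness for Ohkitani model and long-time existence for surface quasi-geostrophic equations*, arXiv:2308.02107.

[4] D. Chae, J. Wu, *Logarithmically regularized inviscid models in borderline Sobolev spaces*, J. Math. Phys. 53 (2012).

[5] M. Christ, J. Colliander, T. Tao, *A priori bounds and weak solutions for the nonlinear Schrödinger equation in Sobolev spaces of negative order*, arXiv:math/0612457.

[6] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Sharp global well-posedness for KdV and modified KdV on $\mathbb R$ and $\mathbb T$*, J. Amer. Math. Soc. 16 (2003).

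[7] W. Hu, I. Kukavica, M. Ziane, *Sur l'existence locale pour une équation de scalaires actifs*, C. R. Math. Acad. Sci. Paris 353 (2015).

[8] M. S. Jolly, A. Kumar, V. R. Martinez, *On local well-posedness of logarithmic inviscid regularizations of generalized SQG equations in borderline Sobolev spaces*, arXiv:2105.08203.

[9] H. Koch, N. Tzvetkov, *On the local well-posedness of the Benjamin–Ono equation in $H^s(\mathbb R)$*, Int. Math. Res. Not. (2003).

[10] R. H. Kraichnan, *Inertial ranges in two-dimensional turbulence*, Phys. Fluids 10 (1967).

[11] A. Kumar, V. R. Martinez, *On well-posedness of a mildly dissipative family of active scalar equations in borderline Sobolev spaces*, arXiv:2309.05844.

[12] H. Kwon, *Strong ill-posedness of logarithmically regularized 2D Euler equations in the borderline Sobolev space*, J. Funct. Anal. 280 (2021).

[13] T. Tao, *Global regularity of wave maps II. Small energy in two dimensions*, Comm. Math. Phys. 224 (2001); arXiv:math/0011173.
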